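# Revising Beliefs and Intentions Layer by Layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Zee, Doder, van der Torre, Dastani, Icard and Pacuit characterize the joint revision of beliefs and intentions by total pre-orders and selection functions. We give a short, self-contained proof of their representation theorem. The original proof compares models in pairs, and must then show that the resulting relation is total and transitive and has the right minima. We obtain the levels of the order directly, by repeatedly removing the models that revision selects. Totality and transitivity then hold by construction, and one application of the last two Katsuno–Mendelzon postulates identifies all the minima. The argument extends to iterated revision.

*Keywords:* Intention, Belief revision, Representation theorem, Choice function

## 1. Introduction

Your household robot is about to go shopping, and you would like to know how it will take bad news. The manual recommends showing it every pair of scenarios, asking which one it finds more plausible, and checking the answers for cycles. While you are drawing up the table, your daughter asks the robot what it expects. "That I can afford both bread and paint." And if not? "That I can still afford the bread." And if not? "Then I have no further opinion."

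You put the table away. She can already predict what the robot will believe after any piece of news.

### 1.1. Commitment and revision

In the database perspective of Shoham (2009), an agent stores beliefs together with time-stamped intended actions, and keeps the two coherent as they change. Van Zee et al. (2020) formalize this in Parameterized-time Action Logic (PAL). Their main result, Theorem 2 of that article, describes the operators that satisfy their postulates. Beliefs are revised by minimizing over a pre-order on models, after which a selection function decides which intentions remain. Their proof adapts the pairwise construction of Katsuno and Mendelzon (1991).

### 1.2. Methodology: layers instead of pairs

We follow the daughter's method. Revise by a tautology, and call the result the first layer. Revise by the statement that no layer found so far is right, and call the result the next layer. Continue until nothing remains. Ranking by successive removal is a known device in choice theory (Section 6.2).

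**Example 1 (Running example).** The robot intends to buy bread at time 0 and paint at time 1. In its first layer it can buy both. In the second it can buy the bread but is not assured of both, and in the third it is not assured even of the bread.

### 1.3. Results

We prove both directions of the representation theorem from two short lemmas. One identifies bounded strong beliefs with the subsets of a finite set, and the other constructs the layers. The proof also shows that operators and faithful assignments correspond one to one.

We assume no representation theorem and no lemma of van Zee et al. Their definitions mix derivability with truth in models, so the completeness of PAL is needed as well, and we prove it too.

### 1.4. Map of the paper

Sections 2 and 3 recall the logic and the databases. Section 4 treats single-step revision and Section 5 iterated revision. Sections 6–8 discuss earlier and further work and conclude. The lemmas are proved where they are stated, and the theorems in the appendices.

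## 2. Parameterized-time Action Logic (PAL)

The definitions in Sections 2–5 are those of van Zee et al. (2020). Remark 1 fixes their boundary cases.

### 2.1. Syntax

Let $Act$ be a finite nonempty set of actions. The set $Prop$ consists of finitely many ordinary letters, a letter $post(a)$ for each action $a$, and a letter $pre(\bar a)$ for each nonempty finite action sequence $\bar a$. Formulas are given by
$$\varphi::=\chi_n\mid do(a)_n\mid\Box_n\varphi\mid\varphi\wedge\varphi\mid\neg\varphi\qquad(\chi\in Prop,\ a\in Act,\ n\in\mathbb N).$$
We call $\chi_n$ and $do(a)_n$ *atoms*, and write $\Diamond_n$ for $\neg\Box_n\neg$.

The set $Past(n)$ consists of the Boolean combinations of formulas $\chi_k$ and $\Box_k\varphi$ with $k\le n$, and $do(a)_k$ with $k<n$. These sets increase with $n$ and exhaust the language.

### 2.2. Semantics

**Definition 1 (Model).** Let $T$ be a rooted tree in which every state has a child. Each state $s$ carries a valuation $v(s)\subseteq Prop$, each edge carries an action, and distinct edges leaving a state carry distinct actions. We require:

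1. every $a$-child has $post(a)$ in its valuation;
2. if $pre(a)\in v(s)$, then $s$ has an $a$-child;
3. if $pre(a,\bar b)\in v(s)$, then $s$ has an $a$-child with $pre(\bar b)$ in its valuation;
4. if $pre(\bar a,b)\in v(s)$, then $pre(\bar a)\in v(s)$.

A *model* is a pair $(T,\pi)$, where $\pi=(\pi_0,\pi_1,\dots)$ is an infinite path from the root, written $\pi\in T$.

For paths of one tree, $\pi\sim_n\pi'$ means $\pi_n=\pi'_n$. Since actions are deterministic, this holds exactly when the paths have the same first $n$ actions.

In $(T,\pi)$, the atom $\chi_n$ is true iff $\chi\in v(\pi_n)$, and $do(a)_n$ is true iff the edge from $\pi_n$ to $\pi_{n+1}$ carries $a$. The connectives are classical, and $\Box_n\varphi$ is true iff $\varphi$ is true in $(T,\pi')$ for all $\pi'\sim_n\pi$. We write $Mod(\varphi)$ for the models of $\varphi$.

### 2.3. Axiomatization

PAL has the propositional tautologies, the S5 axioms for each $\Box_n$, and the following axioms.

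- (A1) $\chi_n\to\Box_n\chi_n$
- (A2) $\Diamond_n\chi_n\to\chi_n$
- (A3) $do(a)_n\to\Box_{n+1}do(a)_n$
- (A4) $\Diamond_{n+1}do(a)_n\to do(a)_n$
- (A5) $\Box_n\varphi\to\Box_{n+1}\varphi$
- (A6) $\bigvee_{a}do(a)_n$
- (A7) $do(a)_n\to\neg do(b)_n$, for $a\ne b$
- (A8) $do(a)_n\to post(a)_{n+1}$
- (A9) $pre(a)_n\to\Diamond_n do(a)_n$
- (A10) $(pre(a,\bar b)_n\wedge do(a)_n)\to pre(\bar b)_{n+1}$
- (A11) $pre(\bar a,b)_n\to pre(\bar a)_n$
- (A12) $(do(a)_n\wedge\theta)\to\Box_n(do(a)_n\to\theta)$, for $\theta\in Past(n+1)$

The rules are modus ponens and necessitation of theorems. We write $Cn(\Sigma)=\{\varphi:\Sigma\vdash\varphi\}$.

### 2.4. Soundness and Completeness

**Theorem 1 (Completeness).** $\Sigma\vdash\varphi$ *iff* $\Sigma\models\varphi$.

Appendix A gives a condensed form of the canonical model proof of van Zee et al.

## 3. Adding intentions

From now on we fix a time bound $t$. A formula belongs to $\mathcal L^{|t}$ if all its time indices are at most $t$ and every atom $pre(a_0,\dots,a_k)_n$ in it has $n+k\le t$. The set $At$ of atoms of $\mathcal L^{|t}$ is finite.

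### 3.1. Strong beliefs

**Definition 2 (Databases).** The set $\mathbb{SB}$ of *strong beliefs* consists of the Boolean combinations of formulas $\Box_0\varphi$ with $\varphi\in\mathcal L^{|t}$. As strong beliefs, $\top$ and $\bot$ stand for $\Box_0\top$ and $\Box_0\bot$. A *belief database* is a set $Cn(\Sigma)$ with $\Sigma\subseteq\mathbb{SB}$.

An *intention* is a pair $(a,n)$ with $n\le t$. The set $\mathbb I$ contains the intentions and an empty intention $\epsilon$, with $\{\epsilon\}$ read as $\emptyset$. An *intention database* is a set of intentions with at most one action for each time. The set $\mathbb{BI}$ contains all pairs of a belief database and an intention database.

We will see that each belief database is $Cn(\psi)$ for a single $\psi\in\mathbb{SB}$, and we denote it by $\psi$. Equivalent formulas thus denote the same database.

An *msb set* (set of models of strong beliefs) is a set $M$ of models such that $(T,\pi)\in M$ implies $(T,\pi')\in M$ for all $\pi'\in T$.

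### 3.2. The coherence condition

**Definition 3 (Coherence).** For a nonempty intention database $J$ with earliest time $k$ and latest time $l$, let
$$Cohere(J)=\Diamond_0\bigvee pre(a_k,\dots,a_l)_k,$$
where the disjunction ranges over the sequences with $a_n=a$ whenever $(a,n)\in J$. Put $Cohere(\emptyset)=\top$, and $Cohere(J)=\bot$ if $J$ has two actions at one time.

The pair $(\psi,J)$ is *coherent* if $\psi\not\vdash\neg Cohere(J)$. For an msb set $M$, the pair $(M,J)$ is *coherent* if some model in $M$ satisfies $Cohere(J)$.

In all cases $Cohere(J)\in\mathbb{SB}$.

## 4. Revision of belief and intention

### 4.1. Revision postulates

**Definition 4 (Revision functions).** A *strong belief revision function* maps a belief database $\psi$ and a strong belief $\varphi$ to a belief database $\psi\circ\varphi$, subject to:

- (R1) $\psi\circ\varphi$ implies $\varphi$.
- (R2) If $\psi\wedge\varphi$ is satisfiable, then $\psi\circ\varphi\equiv\psi\wedge\varphi$.
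- (R3) If $\varphi$ is satisfiable, so is $\psi\circ\varphi$.
- (R4) If $\psi\equiv\psi'$ and $\varphi\equiv\varphi'$, then $\psi\circ\varphi\equiv\psi'\circ\varphi'$.
- (R5) $(\psi\circ\varphi)\wedge\varphi'$ implies $\psi\circ(\varphi\wedge\varphi')$.
- (R6) If $(\psi\circ\varphi)\wedge\varphi'$ is satisfiable, it is implied by $\psi\circ(\varphi\wedge\varphi')$.

An *intention revision function* $\otimes:\mathbb{BI}\times\mathbb I\to\mathbb{BI}$ has the form $(\psi,I)\otimes i=(\psi,I')$, subject to:

- (P1) $(\psi,I')$ is coherent.
- (P2) If $(\psi,\{i\})$ is coherent, then $\{i\}\subseteq I'$.
- (P3) If $(\psi,I\cup\{i\})$ is coherent, then $I\cup\{i\}\subseteq I'$.
- (P4) $I'\subseteq I\cup\{i\}$.
- (P5) If $I'\subsetneq I''\subseteq I\cup\{i\}$, then $(\psi,I'')$ is not coherent.

A *belief-intention revision operator* is a composite of two such functions:
$$(\psi,I)*(\varphi,i)=(\psi\circ\varphi,I)\otimes i.$$

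### 4.2. Representation Theorem

**Definition 5 (Bounded models).** The *bounded path* $\pi^{|t}$ is the set of atoms of $At$ that are true on $\pi$. The *bounded tree* $T^{|t}$ is $\{\pi^{|t}:\pi\in T\}$. For an msb set $M$, let $M^{|t}=\{(T^{|t},\pi^{|t}):(T,\pi)\in M\}$.

**Definition 6 (Selection function).** A *selection function* $\gamma_I$ for an intention database $I$ maps each $M^{|t}$ and $i\in\mathbb I$ to an intention database $I'$ satisfying (P1)–(P5) with $M$ in place of $\psi$. We also write $\gamma_I(M,i)$ for $\gamma_I(M^{|t},i)$.

By Lemma 1 below, the coherence of $(M,J)$ depends only on $M^{|t}$, so this definition is unambiguous.

**Definition 7 (Faithful assignment).** A *faithful assignment* gives each intention database $I$ a selection function $\gamma_I$, and each $\psi\in\mathbb{SB}$ a total pre-order $\le_\psi$ on models, such that:

1. if $m,m'\models\psi$, then $m\le_\psi m'$;
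2. if $m\models\psi$ and $m'\not\models\psi$, then $m<_\psi m'$;
3. if $\psi\equiv\psi'$, then ${\le_\psi}={\le_{\psi'}}$;
4. if $T^{|t}=U^{|t}$, then $(T,\pi)\le_\psi(U,\rho)$.

Conditions 1 and 4 have symmetric hypotheses, so they make the models concerned tied.

**Remark 1.** We make two conventions explicit.

First, a bounded path records the action at time $t$, because $do(a)_t\in\mathcal L^{|t}$. The path descriptions in Appendix B of van Zee et al. (2020) do the same.

Second, revision by $\bot$ yields inconsistent beliefs, with which nothing is coherent. We therefore demand (P1) only for consistent $\psi$ and nonempty $M$. Without this exemption there are neither operators nor assignments, and the theorem is vacuous. One may instead forbid inconsistent databases and inputs. The proof is then the same, restricted to nonempty sets.

**Theorem 2 (Representation Theorem).** *A function* $*:\mathbb{BI}\times(\mathbb{SB}\times\mathbb I)\to\mathbb{BI}$ *is a belief-intention revision operator iff there is a faithful assignment such that, whenever* $(\psi,I)*(\varphi,i)=(\psi',I')$,
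$$Mod(\psi')=\min(Mod(\varphi),\le_\psi)\qquad\text{and}\qquad I'=\gamma_I(Mod(\psi'),i).\tag{1}$$
*Moreover, the assignment is unique, and every faithful assignment belongs to an operator.*

Appendix B derives the theorem from the next two lemmas. Let $W$ be the set of bounded trees of models. It is finite, because $At$ is. For $\varphi\in\mathbb{SB}$, put
$$[\varphi]=\{T^{|t}:(T,\pi)\models\varphi\}\subseteq W.$$

**Lemma 1.** *For* $\varphi\in\mathbb{SB}$, *we have* $(T,\pi)\models\varphi$ *iff* $T^{|t}\in[\varphi]$. *Every subset of* $W$ *has the form* $[\varphi]$.

*Proof.* We show by induction that the truth of $\theta\in\mathcal L^{|t}$ in $(T,\pi)$ is determined by $(T^{|t},\pi^{|t})$. Atoms and connectives are immediate. By the induction hypothesis, $\Box_n\theta$ says that $\theta$ holds at $(T^{|t},p)$ for every $p\in T^{|t}$ with the same first $n$ actions as $\pi^{|t}$. This completes the induction. For $n=0$ the condition does not involve $\pi^{|t}$, which gives the first claim.

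The sets $[\varphi]$ are therefore closed under the Boolean operations. They also separate the points of $W$. Indeed, two distinct bounded trees differ on some bounded path $p$, and
$$\Diamond_0\Big(\bigwedge_{x\in p}x\ \wedge\bigwedge_{x\in At\setminus p}\neg x\Big)$$
holds exactly in the one that contains $p$. As $W$ is finite, intersections give all singletons, and unions give all subsets. ∎

**Lemma 2 (Layers).** *A function* $c:2^W\to2^W$ *has the form* $c(X)=\min(X,\le)$ *for a total pre-order* $\le$ *on* $W$ *iff, for all* $X,Y\subseteq W$:

- (a) $c(X)\subseteq X$, *and* $c(X)\ne\emptyset$ *if* $X\ne\emptyset$;
- (b) *if* $c(X)\cap Y\ne\emptyset$, *then* $c(X\cap Y)=c(X)\cap Y$.

*Proof.* Minimization satisfies (a) because $W$ is finite. It satisfies (b) because, if $Y$ contains a least element $w$ of $X$, then both sides consist of the elements of $X\cap Y$ tied with $w$.

Conversely, assume (a) and (b), and put
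$$X_0=W,\qquad X_{k+1}=X_k\setminus c(X_k).$$
By (a), these sets shrink until they are empty, so the nonempty *layers* $c(X_0),c(X_1),\dots$ partition $W$. Order the elements of $W$ by the index of their layer. Given $Y\ne\emptyset$, let $c(X_k)$ be the first layer that $Y$ meets. Then $Y\subseteq X_k$, and (b) gives
$$c(Y)=c(X_k\cap Y)=c(X_k)\cap Y=\min(Y,\le).$$
For $Y=\emptyset$, both $c(Y)$ and $\min(Y,\le)$ are empty. ∎

### 4.3. Examples

**Example 2 (Running example, continued).** Let $\alpha=\Box_0pre(bread,paint)_0$ and $\beta=\Box_0pre(bread)_0$, so that $\alpha$ implies $\beta$. The robot's three answers are
$$\psi\circ\top\equiv\alpha,\qquad\psi\circ\neg\alpha\equiv\beta\wedge\neg\alpha,\qquad\psi\circ\neg\beta\equiv\neg\beta.$$
These layers exhaust $W$. Suppose the robot learns $\varphi=\neg\alpha\wedge\Diamond_0pre(paint)_1$ and receives no new intention. The input misses the first layer and meets the second, so the new beliefs are $\beta\wedge\varphi$. Each of $(bread,0)$ and $(paint,1)$ is coherent with them, but the two together are not. The selection function decides which one is kept.

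## 5. Iterated revision

Following Darwiche and Pearl (1997), replace belief databases by *epistemic states* $\Psi$, each carrying a belief database $Bel(\Psi)$. In logical statements, $\Psi$ stands for $Bel(\Psi)$. Now $\Psi\circ\varphi$ is an epistemic state, the hypothesis $\psi\equiv\psi'$ of (R4) becomes $\Psi=\Psi'$, and four postulates are added:

- (C1) If $\varphi\models\mu$, then $(\Psi\circ\mu)\circ\varphi\equiv\Psi\circ\varphi$.
- (C2) If $\varphi\models\neg\mu$, then $(\Psi\circ\mu)\circ\varphi\equiv\Psi\circ\varphi$.
- (C3) If $\Psi\circ\varphi\models\mu$, then $(\Psi\circ\mu)\circ\varphi\models\mu$.
- (C4) If $\Psi\circ\varphi\not\models\neg\mu$, then $(\Psi\circ\mu)\circ\varphi\not\models\neg\mu$.

An *epistemic belief-intention revision operator* has the form $(\Psi,I)*(\varphi,i)=(\Psi\circ\varphi,I)\otimes i$. Here $\otimes$ keeps the state and revises the intentions against its belief database.

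**Definition 8.** A *faithful assignment for iterated revision* is as in Definition 7, with pre-orders assigned to states and with equality of states in Condition 3. In addition, whenever $(\Psi,I)*(\mu,i)=(\Psi',I')$:

5. $\le_\Psi$ and $\le_{\Psi'}$ agree on $Mod(\mu)$;
6. they agree on $Mod(\neg\mu)$;
7. if $m\models\mu$, $m'\not\models\mu$ and $m<_\Psi m'$, then $m<_{\Psi'}m'$;
8. if $m\models\mu$, $m'\not\models\mu$ and $m\le_\Psi m'$, then $m\le_{\Psi'}m'$.

**Theorem 3 (Representation Theorem for iterated revision).** *Consider a function* $(\Psi,I)*(\varphi,i)=(\Psi',I')$ *in which* $\Psi'$ *depends only on* $\Psi$ *and* $\varphi$. *It is an epistemic belief-intention revision operator iff some faithful assignment for iterated revision satisfies* (1), *with* $\Psi,\Psi'$ *in place of* $\psi,\psi'$.

The proof is in Appendix C.

**Remark 2.** The hypothesis on $\Psi'$ holds for every operator. Van Zee et al. do not state it, but the direction from assignments to operators needs it. Given any operator, attach to each state a bit that records whether the last intention received was $\epsilon$ and has no other effect. A faithful assignment satisfying (1) still exists, yet the revised state is no longer a function of $\Psi$ and $\varphi$. Theorem 2 needs no such hypothesis, since a belief database is determined by its models.

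## 6. Related Work

### 6.1. Representation theorems

The closest work is van Zee et al. (2020), which builds on van Zee et al. (2015) and van Zee and Doder (2016). Motamed et al. (2024) prove related theorems for a probabilistic temporal logic. Falakh et al. (2021) characterize belief revision in arbitrary Tarskian logics. They also start from a binary relation, which at that level of generality need not be transitive. Our construction uses negation and a finite $W$, both of which bounded PAL provides.

### 6.2. Choice functions

The statement of Lemma 2 is a finite form of a theorem of Arrow (1959), and (b) is Arrow's choice axiom. Its connection with belief revision is well known (Rott, 2001; Bonanno, 2009). Successive removal is also an established way of ranking. Horan and Sprumont (2016) study it for single-valued choice under the name *sequential solution*, and Pearl (1990) stratifies defaults in a similar manner. The unions of initial layers form a system of spheres in the sense of Grove (1988).

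We claim none of these ideas as new. Our contribution is the proof of the belief-intention theorem built from them. Appendix C is the argument of Darwiche and Pearl (1997), written on $W$.

### 6.3. Comparison: pairs and layers

A pairwise proof has four obligations: totality, transitivity, and the two inclusions between the revised models and the minimal ones. In van Zee et al. (2020), transitivity takes three cases and two subcases, and each inclusion takes its own argument by contradiction. Quoting the theorem of Katsuno and Mendelzon would only move this work elsewhere.

With layers, the order is a comparison of integers, so the first two obligations disappear. The other two become the last displayed line of Lemma 2. Faithfulness reduces to identifying the first layer.

## 7. Future Work

The time bound makes $W$ finite. This ensures that the removal process stops, that minima exist, and that every subset of $W$ is defined by a formula. It would be interesting to know which operators on the unbounded language are still determined by a sequence of definable layers.

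## 8. Conclusion

Bounded strong beliefs are the subsets of a finite set, and revising a fixed database is a choice function on that set. Removing the chosen elements repeatedly produces the plausibility order. The selection functions are the intention revision function itself, with each database replaced by its models.

## References

Arrow, K.J., 1959. Rational choice functions and orderings. *Economica* 26, 121–127.

Bonanno, G., 2009. Rational choice and AGM belief revision. *Artificial Intelligence* 173, 1194–1203.

Darwiche, A., Pearl, J., 1997. On the logic of iterated belief revision. *Artificial Intelligence* 89, 1–29.

Falakh, F.M., Rudolph, S., Sauerwald, K., 2021. AGM belief revision, semantically. arXiv:2112.13557.

Grove, A., 1988. Two modellings for theory change. *Journal of Philosophical Logic* 17, 157–170.

Horan, S., Sprumont, Y., 2016. Welfare criteria from choice: An axiomatic analysis. *Games and Economic Behavior* 99, 56–70.

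Katsuno, H., Mendelzon, A.O., 1991. Propositional knowledge base revision and minimal change. *Artificial Intelligence* 52, 263–294.

Motamed, N., Alechina, N., Dastani, M., Doder, D., 2024. Revising beliefs and intentions in stochastic environments. In: *IJCAI 2024*, 3513–3522.

Pearl, J., 1990. System Z: A natural ordering of defaults with tractable applications to nonmonotonic reasoning. In: *TARK 1990*.

Rott, H., 2001. *Change, Choice and Inference*. Oxford University Press.

Shoham, Y., 2009. Logical theories of intention and the database perspective. *Journal of Philosophical Logic* 38, 633–647.

van Zee, M., Doder, D., 2016. AGM-style revision of beliefs and intentions. In: *ECAI 2016*. Preliminary version: arXiv:1604.07183.

van Zee, M., Doder, D., Dastani, M., van der Torre, L., 2015. AGM revision of beliefs about action and time. In: *IJCAI 2015*.

van Zee, M., Doder, D., van der Torre, L., Dastani, M., Icard, T., Pacuit, E., 2020. Intention as commitment toward time. *Artificial Intelligence* 283. arXiv:2004.08144.

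## Appendix A. Completeness Proofs

*Proof of Theorem 1.* **Soundness.** The $\sim_n$ are successively finer equivalence relations, which gives S5 and A5. The truth of a formula of $Past(n)$ on a path $\pi\in T$ depends only on $\pi_n$. This gives A1–A4, and also A12, since $\pi_n$ and the next action determine $\pi_{n+1}$. Each edge carries one action, which gives A6 and A7. Axioms A8–A11 follow from the four conditions of Definition 1 and the uniqueness of $a$-children. The rules preserve validity.

**Completeness.** Every consistent set extends to a maximal consistent set (mcs), so it suffices to satisfy a given mcs $\Gamma$. For an mcs $\Delta$, write $\Delta_n=\Delta\cap Past(n)$.

*Necessity.* We have $\vdash\theta\to\Box_n\theta$ for all $\theta\in Past(n)$. For the generators of $Past(n)$ and their negations, this follows from A1–A4 and S5, using A5 to raise the index. The property is preserved by $\wedge$, $\vee$ and provable equivalence, so disjunctive normal form gives the general case. We deduce
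$$\Box_n\varphi\in\Delta\iff\varphi\in\Delta'\text{ for every mcs }\Delta'\text{ with }\Delta'_n=\Delta_n.\tag{2}$$
From left to right, use $\Box_n\varphi\in Past(n)$ and $\vdash\Box_n\varphi\to\varphi$.

For the converse, any mcs $\Delta'\supseteq\Delta_n$ has $\Delta'_n=\Delta_n$, since $Past(n)$ is closed under negation. The right side therefore makes $\Delta_n\cup\{\neg\varphi\}$ inconsistent, so $\vdash\theta\to\varphi$ for some $\theta\in\Delta_n$. Then $\Box_n\theta\in\Delta$ and $\vdash\Box_n\theta\to\Box_n\varphi$, whence $\Box_n\varphi\in\Delta$.

*The tree.* Let $C$ be the set of mcs's $\Delta$ with $\Delta_0=\Gamma_0$. The states are the pairs $(n,\Delta_n)$ with $\Delta\in C$, with valuation $\{\chi:\chi_n\in\Delta_n\}$. Join $(n,\Delta_n)$ to $(n+1,\Delta_{n+1})$ by an edge carrying the action $a$ with $do(a)_n\in\Delta_{n+1}$. There is exactly one such action, by A6 and A7. There is one root, every state has a child, and parents are unique because $\Delta_{n+1}$ determines $\Delta_n$.

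For determinism, suppose that $\Delta_n=\Delta'_n$ and $do(a)_n\in\Delta\cap\Delta'$. If $\theta\in\Delta_{n+1}$, then $\Box_n(do(a)_n\to\theta)\in\Delta$ by A12, so $\theta\in\Delta'$ by (2). By symmetry, $\Delta_{n+1}=\Delta'_{n+1}$.

*Truth.* Each $\Delta\in C$ gives a path. Conversely, the sets along a path form an increasing chain whose union is consistent and decides every formula. That union is the unique $\Delta\in C$ giving the path. So we may identify paths with elements of $C$, and $\Delta\sim_n\Delta'$ means $\Delta_n=\Delta'_n$.

By induction on $\varphi$, with (2) for the modal step, $\varphi$ is true on the path $\Delta$ iff $\varphi\in\Delta$. In particular, the axioms hold on every path. Conditions 1, 2 and 4 of Definition 1 follow from A8, A9 and A11. For Condition 3, repeated use of A11 gives $pre(a)$, A9 gives an $a$-child, and A10 puts $pre(\bar b)$ there. The tree with the path $\Gamma$ is thus a model of $\Gamma$. ∎

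## Appendix B. Representation Theorem Proofs

*Proof of Theorem 2.* By Lemma 1 and Theorem 1, $\varphi\mapsto[\varphi]$ identifies strong beliefs, up to equivalence, with the subsets of $W$. Conjunction becomes intersection, implication becomes inclusion, and satisfiability becomes nonemptiness. Since $W$ is finite, every belief database is generated by one formula, and databases also correspond to subsets of $W$.

Condition 3 of Definition 7 says that $\le_\psi$ depends only on the database. Condition 4 says that it is induced, through $(T,\pi)\mapsto T^{|t}$, by a total pre-order on $W$, which we also call $\le_\psi$. The first equation of (1) then reads $[\psi']=\min([\varphi],\le_\psi)$.

**Beliefs.** Fix a database $\psi$. The equation
$$c([\varphi])=[\psi\circ\varphi]$$
matches the maps $\varphi\mapsto\psi\circ\varphi$ that satisfy (R4) with the functions $c:2^W\to2^W$. Postulates (R1) and (R3) become (a), and (R5) and (R6) become (b). By Lemma 2, these four postulates hold iff $c=\min(\cdot,\le_\psi)$ for some total pre-order $\le_\psi$ on $W$.

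For such a function $c$, postulate (R2) is equivalent to
$$[\psi]=\emptyset\quad\text{or}\quad[\psi]=c(W).\tag{3}$$
Indeed, (R2) with $\varphi=\top$ gives (3), and (3) gives (R2) by (b) with $X=W$. Statement (3) says that $[\psi]$, if nonempty, is the lowest level of $\le_\psi$. This is exactly Conditions 1 and 2.

**Intentions.** The bounded msb sets are the sets $\{(w,p):w\in X,\ p\in w\}$ with $X\subseteq W$. By Lemma 1, $\psi\mapsto Mod(\psi)^{|t}$ is therefore a bijection from belief databases to bounded msb sets. Hence the equation
$$(\psi,I)\otimes i=\big(\psi,\gamma_I(Mod(\psi),i)\big)$$
defines the family $(\gamma_I)$ from $\otimes$, and conversely. By Theorem 1, $(\psi,J)$ is coherent iff $(Mod(\psi),J)$ is. So $\otimes$ satisfies (P1)–(P5) iff every $\gamma_I$ is a selection function.

**Composition.** These two correspondences turn any pair $(\circ,\otimes)$ satisfying the postulates into a faithful assignment, and any faithful assignment into such a pair. In either direction, (1) says precisely that $(\psi,I)*(\varphi,i)=(\psi\circ\varphi,I)\otimes i$. This proves the equivalence, and shows that every faithful assignment belongs to an operator.

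For uniqueness, the operator determines $c$, and $w\le_\psi w'$ holds iff $w\in c(\{w,w'\})$. Also $c([\psi])=[\psi]$, so $\gamma_I(Mod(\psi),i)$ is the second component of $(\psi,I)*(\psi,i)$. ∎

## Appendix C. Iterated Revision Proofs

*Proof of Theorem 3.* By hypothesis we may write the revised state as $\Psi\circ\varphi$. The belief part of Appendix B treats one database at a time, so it applies to one state at a time. The intention part is unchanged. It remains to match (C1)–(C4) with Conditions 5–8.

Fix $\Psi$ and $\mu$, and put $A=[\mu]$. Let $c$ and $c'$ be minimization for $\le_\Psi$ and $\le_{\Psi\circ\mu}$. The four postulates say that, for every $X\subseteq W$:

- (C1) if $X\subseteq A$, then $c'(X)=c(X)$;
- (C2) if $X\cap A=\emptyset$, then $c'(X)=c(X)$;
- (C3) if $c(X)\subseteq A$, then $c'(X)\subseteq A$;
- (C4) if $c(X)$ meets $A$, then $c'(X)$ meets $A$.

Taking $X=\{w,w'\}$ gives Conditions 5–8, respectively.

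Conversely, Conditions 5 and 6 give (C1) and (C2) at once. For $X\ne\emptyset$, we have $c(X)\subseteq A$ iff some $w\in X\cap A$ is strictly below every element of $X\setminus A$. Likewise, $c(X)$ meets $A$ iff some $w\in X\cap A$ is below or tied with every element of $X\setminus A$. The same holds for $c'$ and its order. Conditions 7 and 8 preserve these two kinds of witness, which gives (C3) and (C4). The case $X=\emptyset$ is trivial. ∎
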